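\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\ncf}{\mathsf{NCF}}
\newcommand{\fin}{\mathsf{FIN}}
\newcommand{\covm}{\mathrm{cov}(\mathcal M)}
\newcommand{\V}{\mathbf V}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\fu}{FU}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Union, selective and rapid ultrafilters in canonical models}
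\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A canonical model is an extension of a model of $\ch$ by a countable support iteration of definable proper forcings of length $\omega_2$. Assuming large cardinals, we determine which canonical models contain union ultrafilters, which contain selective ultrafilters, and which contain Q-points. In each case the answer is a single equation. Q-points, or equivalently rapid ultrafilters, exist if and only if $\covm=\mathfrak d$. Selective ultrafilters, or equivalently rapid P-points, exist if and only if $\covm=\max\{\mathfrak r,\mathfrak d\}$. Union ultrafilters, or equivalently stable ordered ones, exist if and only if $\covm$ equals the reaping number associated with Hindman's theorem. We also show that every canonical model satisfies $\mathfrak d=\max\{\mathfrak b,\mathfrak g\}$, and that it satisfies near coherence of filters exactly when $\mathfrak r<\mathfrak d$.
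\end{abstract}

\maketitle

\section{Introduction}

Write $\fin$ for the set of nonempty finite subsets of $\omega$. For $X\subseteq\fin$, write $\fu(X)$ for the set of unions of nonempty finite subfamilies of $X$. Given $x,y\in\fin$, let $x<y$ mean that $\max(x)<\min(y)$, and call an infinite subset of $\fin$ a \textit{block sequence} if it is linearly ordered by $<$. By Hindman's theorem~\cite{hindman}, every finite colouring of $\fin$ is constant on $\fu(X)$ for some block sequence $X$. This article is about the existence of ultrafilters that contain such monochromatic sets, and of their better known relatives on $\omega$. All ultrafilters will be nonprincipal.

\begin{definition}\hfill
\begin{enumerate}
\item An ultrafilter $u$ on $\fin$ is a \textit{union ultrafilter} if it has a base of sets $\fu(X)$ with $X$ infinite and pairwise disjoint. It is \textit{ordered} if these $X$ can be taken to be block sequences.
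\item An ordered union ultrafilter $u$ is \textit{stable} if, given $A_n\in u$ for $n<\omega$, there is a block sequence $X$ with $\fu(X)\in u$ such that each $A_n$ contains $\fu(X\setminus F)$ for some finite $F$.
\item An ultrafilter $u$ on $\omega$ is a \textit{P-point} if each of its countable subfamilies has a pseudointersection in $u$. It is a \textit{Q-point} if each partition of $\omega$ into finite sets has a selector in $u$, and \textit{selective} if it is both a P-point and a Q-point. It is \textit{rapid} if for each $f\in\omega^\omega$ there is an $A\in u$ with $|A\cap f(n)|\leq n$ for all $n$.
\end{enumerate}
\end{definition}

Every Q-point is rapid, and every union ultrafilter has a rapid P-point as an image~\cite{blasshindman,matet}. All of these ultrafilters exist under $\ch$, and for none of them is existence provable in $\zfc$. The known sufficient conditions involve cardinal characteristics of the continuum, for which we follow~\cite{blasshandbook}. Besides the classical ones we need $\mathfrak r_H$, the least size of a family $\mathscr R$ of block sequences such that every $A\subseteq\fin$ contains or is disjoint from $\fu(X)$ for some $X\in\mathscr R$ (cf.~\cite{fh}). Colouring by minima shows that $\mathfrak r\leq\mathfrak r_H$, so that $\covm\leq\mathfrak r_H\leq\mathfrak c$.

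These sufficient conditions are of two kinds. Those of the first kind make $\covm$ large. There are Q-points if $\covm=\mathfrak d$~\cite{canjar}, and if $\covm=\mathfrak c$ there are selective ultrafilters~\cite{canjar} and stable ordered union ultrafilters~\cite[Theorem 9]{eisworth}. Those of the second kind are parametrized diamond principles, which make some reaping number small. They yield selective ultrafilters~\cite{mhd} and union ultrafilters~\cite{fh}, for example in the Sacks model. Fern\'andez-Bret\'on~\cite{fb} looked for other ways of having union ultrafilters while $\covm<\mathfrak c$, and found three: a short finite support iteration, an iteration of Laver forcings guided by a chain of ultrafilters, and the addition of a generic ultrafilter by a $\sigma$-closed forcing.

None of those three is a \textit{canonical model}, that is, an extension of a model of $\ch$ by a countable support iteration of definable proper forcings of length $\omega_2$. We take this term from~\cite{cg}, where the iterands are Borel; we will allow them to be projective and to vary arbitrarily along the iteration. Nonexistence results have so far been proved one model at a time. There are no rapid ultrafilters in the Laver and Mathias models~\cite{miller} or in the Miller model~\cite{ncf3}, and there are no P-points in the Silver model~\cite{cg}. Related results are Kunen's theorem that the random model has no rapid P-points~\cite{kunen}, and the model of Raghavan and Stepr\=ans~\cite{rs} with selective ultrafilters but no stable ordered union ultrafilters.

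In this article we treat all canonical models at once. We show that, in these models, the two kinds of conditions above are the only reasons for these ultrafilters to exist. As is common in the general theory of definable forcing~\cite{zapletal}, we use large cardinals.

\begin{theorem}\label{main}
Assume that there is a proper class of Woodin cardinals. Then the following statements hold in every canonical model.
\begin{enumerate}
\item There is a rapid ultrafilter iff there is a Q-point iff $\covm=\mathfrak d$.
\item There is a rapid P-point iff there is a selective ultrafilter iff $\covm=\max\{\mathfrak r,\mathfrak d\}$.
\item There is a union ultrafilter iff there is a stable ordered union ultrafilter iff $\covm=\mathfrak r_H$.
\item If $\covm<\mathfrak c$, then every selective ultrafilter and every stable ordered union ultrafilter has a base of size $\omega_1$.
\item $\mathfrak d=\max\{\mathfrak b,\mathfrak g\}$ and $\mathfrak r=\mathfrak u$. Near coherence of filters holds iff $\mathfrak u<\mathfrak g$ iff $\mathfrak r<\mathfrak d$.
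\end{enumerate}
If the iterands are nep (Definition~\ref{nep}), as the usual ones are, then one measurable cardinal can replace the Woodin cardinals.
\end{theorem}

The main content of (1)--(3) is that the equations are necessary. Their sufficiency is either known or close to known results: besides~\cite{mhd,fh}, we should mention Zapletal's theorem that a definable proper forcing which is $\omega^\omega$-bounding and adds no splitting reals preserves selective ultrafilters~\cite[Section 3.4]{zapletal}. Item (4) settles, for canonical models with $\covm<\mathfrak c$, the problem about sizes of bases raised at the end of~\cite{fb}. The model of~\cite[Section 3]{fb} shows that each of (1)--(4) fails without definability.

Section 2 contains the only consequence of definability that we use. It says that, when a hereditary property can be forced of sufficiently rich ground-model sets, it can be forced of each branch of a widely branching tree. In Section 3 we study the limit stages of countable cofinality, and prove both the equality $\mathfrak d=\max\{\mathfrak b,\mathfrak g\}$ and a theorem on rapid P-points that needs neither definability nor large cardinals. Section 4 deals with rapid ultrafilters, and Section 5 with selective and union ultrafilters.

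\section{Projective iterations}

In this section we fix our framework and prove the tree theorem. By an \textit{iteration} we mean a countable support iteration $\vec\PP=\langle\PP_\alpha,\mathring\QQ_\alpha\big|\alpha<\lambda\rangle$ of proper forcings, with limit $\PP=\PP_\lambda$. Conditions are functions with countable domain, $G$ denotes the generic filter, and $G_\alpha=G\cap\PP_\alpha$. We use the following standard facts (see~\cite{abraham,goldstern}).

\begin{enumerate}[(F1)]
\item If $\dom(p)\subseteq\sup_n\gamma_n$ and $p\rest\gamma_n\in G$ for all $n$, then $p\in G$.
\item For $\beta<\gamma$, the quotient $\PP_\gamma/G_\beta=\{p\in\PP_\gamma\big|p\rest\beta\in G_\beta\}$ is equivalent in $\V[G_\beta]$ to the iteration of the forcings with indices in $[\beta,\gamma)$. If $q\in\PP_\beta$ forces that $\mathring r$ is a condition of the latter iteration whose domain is contained in a fixed countable set from $\V$, then $q$ followed by $\mathring r$ can be regarded as a condition in $\PP_\gamma$.
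\item If $M$ is a countable elementary submodel of a large $H(\chi)$, $\vec\PP\in M$ and $p\in\PP\cap M$, then there is an $M$-generic $q\leq p$ with $\dom(q)\subseteq M$.
\end{enumerate}

\begin{definition}\label{nep}
A \textit{code} is a real $a$ that encodes a formula of second-order arithmetic, with a real parameter, defining a preorder $\QQ_a$ on a set of reals.
\begin{enumerate}
\item An iteration is \textit{projective} if it comes with $\PP_\alpha$-names $\mathring a_\alpha$ for codes such that $\PP_\alpha\Vdash\mathring\QQ_\alpha=\QQ_{\mathring a_\alpha}$. A \textit{canonical model} is an extension of a model of $\ch$ by a projective iteration of length $\omega_2$.
\item Let $N$ be a countable transitive model of $\zfc$ in which $a$ is a code. We say that $\QQ_a$ is \textit{proper over $N$} if $a$ really is a code and, for every $s\in\QQ_a^N$, some condition of $\QQ_a$ forces that the generic filter meets $\QQ_a^N$ in an $N$-generic filter containing $s$.
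\item $\QQ_a$ is \textit{nep} if it is proper over every such $N$.
\end{enumerate}
\end{definition}

The last notion is a form of Shelah's non-elementary properness~\cite{shelahnep}, in the transitive version of Kellner~\cite{kellner}. It holds of every forcing that is Suslin proper or Suslin$^+$ with respect to a fragment of $\zfc$. Examples are the forcings of Cohen, Hechler, Mathias, Laver, Miller and Sacks, random forcing, and the finitely splitting lim-sup tree forcings~\cite[Section 2]{kellner}.

Whenever we deal with a projective iteration, we assume that we are in one of two cases:
\begin{enumerate}[(a)]
\item there is a proper class of Woodin cardinals, or
\item there is a measurable cardinal, and every iterand is forced to be nep.
\end{enumerate}
In case (a) we use three theorems of Martin, Steel and Woodin (see~\cite{martinsteel} and~\cite[Chapter 3]{larson}). The theory of $L(\mathbb R)$ with real parameters cannot be changed by set forcing. Every set of reals in $L(\mathbb R)$ is $\kappa$-homogeneously Suslin for every $\kappa$. And for every cardinal $\delta$ and formula $\varphi$ of second-order arithmetic, there is a tree $T_\varphi$ that projects to the set defined by $\varphi$, both in $\V$ and in all extensions by forcings of size at most $\delta$.

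We fix an inaccessible $\theta$ with $\vec\PP\in H(\theta)$. In case (a) we choose it so that $H(\theta)$ contains a Woodin cardinal $\delta$ with $\vec\PP\in H(\delta)$, along with the trees $T_\varphi$ for $\delta$. In case (b) we choose it below the measurable cardinal; this is possible because our iterations have length at most $\omega_2$. By the L\'evy--Solovay theorem, these assumptions and the choice of $\theta$ remain valid in every $\V[G_\beta]$ for the iterations in (F2).

Let $N$ be a countable transitive model of $\zfc$ in which $\vec\PP'$ is a projective iteration, with names $\mathring a'_\alpha$ for the codes. In case (a), we call $(N,\vec\PP')$ \textit{good} if $\QQ_{\mathring a'_\alpha[h]}$ is proper over $N[h]$ for every $\alpha$ and every $N$-generic $h\subseteq\PP'_\alpha$. This is a statement in $L(\mathbb R)$ about a real coding the pair, so good pairs stay good in generic extensions. In case (b), we call every such pair good.

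\begin{lemma}\label{good}
If $N_0\prec H(\theta)$ is countable and contains $\vec\PP$, then the transitive collapse $(N,\vec\PP')$ of $(N_0,\vec\PP)$ is good.
\end{lemma}

\begin{proof}
Only case (a) needs an argument. By elementarity we may assume that $\delta$ and the trees $T_\varphi$ are in $N_0$. Let $\delta'$ and $T'_\varphi$ be their images in $N$. If $\varphi(x)$ holds in an extension of $N$ by a forcing of size at most $\delta'$, then $x$ is in the projection of $T'_\varphi$. Hence $x$ is in the projection of $T_\varphi$, and $\varphi(x)$ is true.

Let $h\subseteq\PP'_\alpha$ be $N$-generic, let $a=\mathring a'_\alpha[h]$, and let $s\in Q=\QQ_a^{N[h]}$. Take an $N[h]$-generic $g$ for the countable stationary tower of height $\delta'$. It gives an elementary embedding $i:N[h]\longrightarrow N'$, where $N'$ has the same reals as $N[h][g]$. Moreover, if $X=H(\mu)^{N[h]}$ for a large regular $\mu<\delta'$, then $i[X]$ is in $N'$ a countable elementary submodel of $i(X)$~\cite[Section 2.7]{larson}. Since $i(Q)$ is proper in $N'$, there is an $i[X]$-generic $q\leq s$ in $N'$. As $i$ fixes all reals, $N'$ satisfies that $q$ forces the generic filter to meet $Q$ in an $N[h]$-generic filter containing $s$. This is a projective statement about $q$, $a$, $s$, and a real coding $Q$, its order, and its dense subsets from $N[h]$. It holds in $N[h][g]$, so it is true.
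\end{proof}

The next lemma turns conditions of a countable model into actual conditions. Its proof is an adaptation of the argument by which Judah and Shelah~\cite{judahshelah} iterate Suslin proper forcing.

\begin{lemma}\label{realize}
Let $\vec\PP$ be a projective iteration, and let $K\prec H(\theta)$ be countable with $\vec\PP\in K$. Let $j:K\longrightarrow N$ be elementary, where $(N,j(\vec\PP))$ is good and $j[K]\in N$. Suppose that, in $N$, the condition $r^*\in j(\PP)$ is $j[K]$-generic. Then there is a $K$-generic $q\in\PP$, with $\dom(q)\subseteq K$, forcing that there is an $N$-generic $h\subseteq j(\PP)$ such that $r^*\in h$, $j^{-1}[h]\subseteq G$, and $j(\mathring y)[h]=\mathring y[G]$ for every name $\mathring y\in K$ for a real.
\end{lemma}

\begin{proof}
For $\gamma\in K\cap(\lambda+1)$, say that $h$ is a \textit{companion} of $G_\gamma$ if $h$ is an $N$-generic filter on $j(\PP_\gamma)$ such that $r^*\rest j(\gamma)\in h$ and $j^{-1}[h]\subseteq G_\gamma$. In that case $j^{-1}[h]$ meets every dense subset of $\PP_\gamma$ in $K$, by the genericity of $r^*$. It follows that $G_\gamma$ is $K$-generic, and that $j(\mathring y)[h]=\mathring y[G_\gamma]$ for every $\PP_\gamma$-name $\mathring y\in K$ for a real. So the lemma is the case $\beta=0$, $\gamma=\lambda$ of the following statement, which we prove by induction on $\gamma$.
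\begin{quote}
Let $\beta\leq\gamma$ be in $K\cap(\lambda+1)$. Suppose that $q\in\PP_\beta$ forces that $\mathring h$ is a companion of $G_\beta$, that $\mathring r\in j(\PP_\gamma)$ extends $r^*\rest j(\gamma)$, and that $\mathring r\rest j(\beta)\in\mathring h$. Then there is a $q^+\in\PP_\gamma$, with $q^+\rest\beta=q$ and $\dom(q^+)\setminus\beta\subseteq K$, forcing that $G_\gamma$ has a companion that contains $\mathring r$ and whose restriction to $j(\beta)$ is $\mathring h$.
\end{quote}
We may assume that $\beta<\gamma$.

Suppose that $\gamma=\xi+1$. By the inductive hypothesis we may assume that $\beta=\xi$. Work in $\V[G_\xi]$ with $q\in G_\xi$. The code $a=\mathring a_\xi[G_\xi]$ equals $j(\mathring a_\xi)[h]$. So $\QQ_a$ is proper over $N[h]$, by goodness in case (a) and because it is nep in case (b). Let $q^+(\xi)$ name a condition forcing that the generic filter on $\QQ_a$ meets $\QQ_a^{N[h]}$ in an $N[h]$-generic filter $g$ that contains $r(j(\xi))[h]$, if the latter is defined. Then $h*g$ is $N$-generic and contains $r$. If $p\in K\cap\PP_\gamma$ and $j(p)\in h*g$, then $p\rest\xi\in G_\xi$ and, when $\xi\in\dom(p)$, also $p(\xi)[G_\xi]=j(p(\xi))[h]\in g$. Hence $p\in G_\gamma$, and $h*g$ is a companion.

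Suppose that $\gamma$ is a limit. Choose $\beta=\gamma_0<\gamma_1<\cdots$ cofinal in $K\cap\gamma$, and list as $D_n$ the dense subsets of $j(\PP_\gamma)$ that belong to $N$. Starting from $q,\mathring h,\mathring r$, we build $q_n\in\PP_{\gamma_n}$ and $\PP_{\gamma_n}$-names $\mathring h_n,\mathring r_n$ such that $q_n$ forces that $\mathring h_n$ is a companion of $G_{\gamma_n}$, that $\mathring r_n\in j(\PP_\gamma)$, and that $\mathring r_n\rest j(\gamma_n)\in\mathring h_n$. Given these, the genericity of $h_n$ provides a $\PP_{\gamma_n}$-name $\mathring r_{n+1}$ for an element of $D_n$ below $r_n$ whose restriction to $j(\gamma_n)$ is in $h_n$. Apply the inductive hypothesis to $\gamma_n<\gamma_{n+1}$ and $\mathring r_{n+1}\rest j(\gamma_{n+1})$ to obtain $q_{n+1}$ and $\mathring h_{n+1}$.

Let $q^+=\bigcup_nq_n$, and suppose that $q^+\in G_\gamma$. The filter $h^+$ generated by the $r_n$ is $N$-generic. Its restriction to $j(\gamma_n)$ is contained in $h_n$, and hence equal to it. If $p\in K\cap\PP_\gamma$ and $j(p)\in h^+$, then $p\rest\gamma_n\in G_{\gamma_n}$ for all $n$. Since $\dom(p)\subseteq K$, (F1) gives $p\in G_\gamma$. Thus $h^+$ is a companion.
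\end{proof}

Now fix a projective iteration $\vec\PP$, a condition $p\in\PP$, a name $\mathring x$ for a real, a countable set $S$, and a nonempty family $\mathscr A$ of subsets of $S$. Fix also a Borel relation $R(B,x,y)$ between sets $B\subseteq S$ and reals $x,y$, which is \textit{hereditary}: it remains true when $B$ is replaced by a subset. By a \textit{suitable model} we mean a countable $M\prec H(\theta^+)$ containing the objects under discussion.

\begin{definition}
A set $B\subseteq S$ from $\V$ is \textit{attainable over} a suitable model $M$ if some $M$-generic condition forces that $p\in G$ and that $R(B,\mathring x,y)$ holds for all reals $y\in M[G]$.
\end{definition}

\begin{theorem}\label{tree}
Suppose that, over every suitable model $M$, some attainable set meets every member of $\mathscr A\cap M$. Then for every suitable model $M$ there is a nonempty tree $T\subseteq S^{<\omega}$ such that:
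\begin{enumerate}
\item for each $t\in T$, the set $\suc_T(t)=\{k\big|t^\frown k\in T\}$ meets every member of $\mathscr A$;
\item $T\cap S^{\leq n}\in M$ for each $n$;
\item the range of each infinite branch of $T$ is attainable over $M$, by means of a condition whose domain is contained in $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $S=\omega$, and we identify $R$ with a Borel code for it. Let $\vec w\in H(\theta)^\omega$ and $\vec k\in\omega^\omega$. A \textit{certificate} for $(\vec w,\vec k)$ consists of a countable transitive set $N$ and elements $e,B,r^*\in N$, with $e$ a function on $\omega$, such that:
\begin{enumerate}[(C1)]
\item $w_0=\langle\vec\PP,p,\mathring x,R\rangle$, and for all $n$ and all formulas $\varphi$,
\begin{equation*}
H(\theta)\vDash\varphi(w_0,\ldots,w_n)\iff N\vDash\varphi(e(0),\ldots,e(n));
\end{equation*}
\item writing $e(0)=\langle\vec\PP',p',\mathring x',R'\rangle$, the model $N$ satisfies that $B\subseteq\omega$ and that $r^*\in\PP'$ is a $\ran(e)$-generic condition, which forces that $p'$ is in the generic filter and that $R'(B,\mathring x',\mathring y)$ holds for each name $\mathring y\in\ran(e)$ for a real;
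\item $k_n\in B$ for all $n$;
\item $(N,\vec\PP')$ is good.
\end{enumerate}

We code a certificate by a real $d\in\omega^\omega$ that lists the following data: a structure on $\omega$ isomorphic to $N$; its satisfaction relation; a witness for each existential statement true in it; the elements representing $e,B,r^*$; and, for each $n$, those representing $n$ and $e(n)$. Consider the requirement that such data be coherent (the satisfaction relation obeys Tarski's clauses with the listed witnesses, and agrees with the listed representatives) and satisfy (C1)--(C3). This is a closed condition on $(\vec w,\vec k,d)$, since any failure of it involves only finitely many of the data. The remaining requirements, well-foundedness and (C4), concern $d$ alone; let $\Gamma$ be the set of $d$ that satisfy them. In case (a) we have $\Gamma\in L(\mathbb R)$, and in case (b) the set $\Gamma$ is coanalytic. Either way, $\Gamma$ is $\kappa$-homogeneously Suslin for some $\kappa>\theta$.

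Consider the following game. In round $n$, player I plays $A_n\in\mathscr A$ and $z_n\in H(\theta)$, and player II answers with $w_n\in H(\theta)$ and $k_n,d_n,i_n\in\omega$. Player II wins if $k_n\in A_n$ and $w_{i_n}=z_n$ for all $n$, and $d=\langle d_n\big|n<\omega\rangle$ codes a certificate for $(\vec w,\vec k)$. The payoff is a closed condition together with $d\in\Gamma$, and there are fewer than $\kappa$ possible moves. So the game is determined, by Martin's argument (see~\cite[Section 2]{martinsteel}): requiring II also to play a branch of the homogeneous tree makes the game closed, and a winning strategy for I in that game can be averaged over the $\kappa$-complete measures.

Player I has no winning strategy. Indeed, given a strategy $\sigma$, take a suitable $M$ containing it. Let $B$ be attainable over $M$, as witnessed by $q$, and meet every member of $\mathscr A\cap M$. Let $\vec w$ enumerate $M\cap H(\theta)$, starting with the prescribed $w_0$. Collapse a countable $N_0\prec H(\theta)$ containing $\vec w,B,q$. By Lemma~\ref{good}, the result is a certificate for $(\vec w,\vec k)$ whenever $\vec k\in B^\omega$; let $d$ code it. Player II now plays $\vec w$ and $d$ against $\sigma$. Each finite position lies in $M$, hence so do $A_n$ and $z_n$. She can therefore choose $k_n\in A_n\cap B$ and $i_n$ with $w_{i_n}=z_n$, and she wins.

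Let $M$ be any suitable model. It contains a winning strategy $\tau$ for II and a well-ordering of $\mathscr A$. Enumerate $K=M\cap H(\theta)$ as $\{z_n\big|n<\omega\}$. We define $T$ together with a position $\pi_t$ for each $t\in T$, starting with $\pi_\varnothing=\varnothing$. Put $t^\frown k$ in $T$ if, for some $A\in\mathscr A$, the answer of $\tau$ to the move $(A,z_{|t|})$ at $\pi_t$ has $k_{|t|}=k$. Use the least such $A$ to define $\pi_{t^\frown k}$. Clause (1) holds because $\tau$ is winning. The first $n$ levels of the construction use only $z_0,\ldots,z_{n-1}$, so (2) holds and each $\pi_t$ is in $M$.

A branch $\vec k$ of $T$ yields a play won by II, in which $\{w_n\big|n<\omega\}=K$. Its certificate gives an elementary $j:K\longrightarrow N$, defined by $j(w_n)=e(n)$, with $j[K]=\ran(e)\in N$. Let $q$ be given by Lemma~\ref{realize}, and suppose that $q\in G$. By (C2) we have $j(p)\in h$, so $p\in G$. Also, for each real $y\in M[G]$, the statement $R(B,\mathring x[G],y)$ holds in $N[h]$, and hence in $\V[G]$. Since $\ran(\vec k)\subseteq B$ and $R$ is hereditary, (3) follows.
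\end{proof}

We end this section with a convention. Suppose that $\V\vDash\ch$ and that $\vec\PP$ has length $\omega_2$ and iterands of size at most $\mathfrak c$. Then $\PP$ is $\omega_2$-c.c.\ and forces $\mathfrak c\leq\omega_2$, each $\V[G_\alpha]$ with $\alpha<\omega_2$ satisfies $\ch$, and each name for a real is equivalent to a $\PP_\alpha$-name for some $\alpha<\omega_2$~\cite{abraham}. Further, every set of reals $\mathscr X\in\V[G]$ \textit{reflects} at an $\omega_1$-club of stages $\alpha$. This means that $\mathscr X\cap\V[G_\alpha]$ belongs to $\V[G_\alpha]$, and has there the same properties as $\mathscr X$, as far as these are expressible in second-order arithmetic with a predicate for the set (see~\cite[Lemma 5.10]{blassshelah}).

A witness for any of our characteristics being $\omega_1$ in $\V[G]$ is contained in $\V[G_\alpha]$ for all large $\alpha$. Moreover, a condition in $G$ that forces this, or any other given true statement, belongs to $G_\alpha$ for all large $\alpha$. By (F2) we may rename such a $\V[G_\alpha]$ as $\V$. We may therefore assume that the trivial condition forces the given statements, that it forces $\V$ to contain the given witnesses, and that $\omega_1$ many given sets reflect to $\V$. We call this \textit{moving the ground model}.

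\section{Limit stages of countable cofinality}

In this section we show that a set which appears at the supremum of $\omega$ many stages, and is large with respect to each of them, must almost contain infinite sets from the ground model. Two kinds of ground-model sets will be relevant.

\begin{definition}
Let $B\subseteq\omega$ and $H\in\omega^\omega$. An \textit{$H$-gap} of $B$ is a number $k$ such that $B\cap[k,H(k))=\varnothing$. Given a set $M$, we say that:
\begin{enumerate}
\item $B$ is \textit{gappy over $M$} if it has infinitely many $H$-gaps for each $H\in M\cap\omega^\omega$;
\item $B$ is \textit{sparse over $M$} if there are $b_0<b_1<\cdots$ such that $|B\cap b_j|\leq j$ for all $j$ and, for each $H\in M\cap\omega^\omega$, almost every $b_j$ is an $H$-gap of $B$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{sparse}
If $M$ is countable, then every rapid ultrafilter $u$ contains a set that is sparse over $M$.
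\end{lemma}

\begin{proof}
Let $F$ dominate $M\cap\omega^\omega$, with $F(k)>k$ for all $k$. Put $c_0=0$ and $c_{i+1}=F(c_i)$. For some $\varepsilon<2$ we have $\bigcup_j[c_{2j+\varepsilon},c_{2j+\varepsilon+1})\notin u$. Let $b_j=c_{2j+\varepsilon}$, and remove this union from a set $A\in u$ satisfying $|A\cap b_j|\leq j$ for all $j$.
\end{proof}

Our first application of Theorem~\ref{tree} is in the spirit of Shelah's principle that, for nep forcing, ``preserving a little implies preserving much''~\cite{shelahnep,kellner}.

\begin{lemma}\label{gaps}
Let $\vec\PP$ be a projective iteration that adds no dominating reals. Let $M$ be suitable, let $p\in\PP\cap M$, and let $C$ be gappy over $M$. Then some $M$-generic $q$, with $\dom(q)\subseteq M$, forces that $p\in G$ and that $C$ is gappy over $M[G]$.
\end{lemma}

\begin{proof}
Let $S$ be the set of nonempty finite intervals, and let $R(B,x,y)$ say that $\bigcup B$ has infinitely many $y$-gaps. Let $\mathscr A$ consist of the sets $A_H=\{[l,H(l))\big|l<\omega\}$, where $H(l)>l$ for all $l$.

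To verify the hypothesis of Theorem~\ref{tree}, let $M'$ be suitable. Choose intervals $J_0<J_1<\cdots$ such that, for each $A_H\in M'$, almost every $J_i$ includes a member of $A_H$. Let $G$ be $M'$-generic with $p\in G$. In $\V[G]$, let $F$ dominate the reals of $M'[G]$, and choose an increasing $F'$ with $F'(i)>i$ and $\min(J_{F'(i)})\geq F(\max(J_i)+1)$. Some increasing sequence $\langle i_n\big|n<\omega\rangle\in\V$ satisfies $i_{n+1}\geq F'(i_n)$ infinitely often, since otherwise $n\longmapsto(F')^n(n)$ would be a dominating real. Then $\bigcup_nJ_{i_n}$ has infinitely many $F$-gaps. So the set of all subintervals of the $J_{i_n}$ is attainable over $M'$, and it meets every member of $\mathscr A\cap M'$.

Let $T$ be the tree that the theorem provides for $M$. For each $t\in T$ there is an $l$ such that $[l,m)\in\suc_T(t)$ for all $m>l$, as otherwise $\suc_T(t)$ would miss some $A_H$. Let $l(t)$ be the least one. For fixed $t$, the function $m\longmapsto l(t^\frown[l(t),m))$ belongs to $M$. As $C$ is gappy over $M$, there are arbitrarily large $m$ for which
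\begin{equation*}
C\cap\big[m,\,l(t^\frown[l(t),m))\big)=\varnothing.
\end{equation*}
Choosing larger and larger such $m$, one step after another, we get a branch whose intervals cover $C\setminus l(\varnothing)$. A condition given by clause (3) for this branch is as required.
\end{proof}

Now let $\vec\PP$ be an iteration of length $\eta=\sup_n\alpha_n$, where $0=\alpha_0<\alpha_1<\cdots$, and let $\mathring Z$ name a subset of $\omega$. We abbreviate $\V_n=\V[G_{\alpha_n}]$ and $M_n=M[G_{\alpha_n}]$.

\begin{definition}
In $\V_n$, a set $B\subseteq\omega$ is \textit{$n$-possible} for $r\in\PP/G_{\alpha_n}$ if, for each finite $s\subseteq B$, some extension of $r$ in $\PP/G_{\alpha_n}$ forces $s\subseteq\mathring Z$.
\end{definition}

This notion depends only on $r\rest[\alpha_n,\eta)$. The proof of the next lemma follows the pattern of the usual preservation theorems~\cite{goldstern}. Each segment of the iteration commits to a finite part of $B$, and a gap of $B$ allows the next segment to take over.

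\begin{lemma}\label{relay}
Let $p\in\PP$, let $M$ be a suitable model containing $p$, $\mathring Z$ and $\langle\alpha_n\big|n<\omega\rangle$, and let $B\subseteq\omega$. Assume one of the following.
\begin{enumerate}[(A)]
\item The iteration is projective and adds no dominating reals, and $B$ is gappy over $M$. It is forced that, for all $n$ and all $r\in\PP/G_{\alpha_n}$, there is an $l$ such that $[l,\omega)$ is $n$-possible for $r$.
\item The iteration is $\omega^\omega$-bounding, and $B$ is sparse over $M$. It is forced that, for all $n,m$ and all $r\in\PP/G_{\alpha_n}$, there is an $l$ such that every subset of $[l,\omega)$ of size at most $m$ is $n$-possible for $r$.
\end{enumerate}
Then some extension of $p$ forces $B\subseteq^*\mathring Z$. In case (B) no large cardinals are needed, and $\theta$ can be any sufficiently large cardinal.
\end{lemma}

\begin{proof}
We begin with an observation about case (B), where we fix numbers $b_j$ witnessing sparseness. For $r\in\PP/G_{\alpha_n}$ there is a function $L^n_r\in\V_n$ with the following property. If $s\subseteq k$ is $n$-possible for $r$, and $s'\subseteq[L^n_r(k),\omega)$ has at most $k+1$ elements, then $s\cup s'$ is $n$-possible for $r$. To get it, for each such $s$ apply the hypothesis to an extension of $r$ forcing $s\subseteq\mathring Z$. We take $L^n_r$ pointwise least. Since $|B\cap b_{j+1}|\leq b_j+1$, an induction on $j$ shows:
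\begin{equation}\label{extend}
\parbox{0.8\textwidth}{if $B\cap b_i$ is $n$-possible for $r$, and $b_j$ is an $L^n_r$-gap of $B$ for all $j\geq i$, then $B$ is $n$-possible for $r$.}
\end{equation}
After removing a finite initial segment from $B$, we may assume that $B$ is $0$-possible for $p$. This is immediate in case (A), and in case (B) it follows from~\eqref{extend} because $L^0_p\in M$.

\medskip
\noindent\textit{Claim.} Suppose that $G_{\alpha_n}$ is $M$-generic and that $B$ is gappy (respectively, sparse by means of the $b_j$) over $M_n$. Suppose that $B$ is $n$-possible for $r\in M\cap\PP/G_{\alpha_n}$. Then there is an $r'\leq r$ in $M\cap\PP/G_{\alpha_n}$ that forces $B\cap(n+1)\subseteq\mathring Z$, and such that $r'\rest\alpha_{n+1}$ forces over $\V_n$ that $B$ is $(n+1)$-possible for $r'$.

\medskip
To prove this, work in $\V_n$. For each finite $s$ that is $n$-possible for $r$, choose $r_s\leq r$ in $\PP/G_{\alpha_n}$ forcing $s\subseteq\mathring Z$. We make these choices, and the ones that follow, by a function of $s$ that belongs to $M_n$. In particular $r_s\in M_n\cap\V=M$.

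In case (A), strengthen $r_s\rest\alpha_{n+1}$ so that, for a specific number $l_s$, it forces $[l_s,\omega)$ to be $(n+1)$-possible for $r_s$. It then forces the same of $s\cup[l_s,\omega)$. The function $H(k)=\max\{l_s\big|s\subseteq k\}$ belongs to $M_n$, so $B$ has an $H$-gap $k>n$. For $s=B\cap k$ we have $B\subseteq s\cup[l_s,\omega)$, and we let $r'=r_s$.

In case (B), strengthen $r_s\rest\alpha_{n+1}$ so that it forces $L^{n+1}_{r_s}\leq H_s$ for a specific $H_s\in\V_n$. The function $H(k)=\max\{H_s(k)\big|s\subseteq k\}$ belongs to $M_n$. Choose $i$ such that $b_i>n$ and every $b_j$ with $j\geq i$ is an $H$-gap of $B$. Let $s=B\cap b_i$ and $r'=r_s$. For $j\geq i$ we have $H(b_j)\geq H_s(b_j)$, so~\eqref{extend} applies in $\V_{n+1}$. This proves the claim.

\medskip
We now build $M$-generic conditions $q_n\in\PP_{\alpha_n}$, with $q_{n+1}\rest\alpha_n=q_n$, and $\PP_{\alpha_n}$-names $\mathring p_n$, starting with $p_0=p$, so that $q_n$ forces the following:
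\begin{itemize}
\item $\mathring p_n\in M\cap\PP/G_{\alpha_n}$, and $\mathring p_n\leq\mathring p_{n-1}$ if $n>0$;
\item $\mathring p_n$ forces $B\cap n\subseteq\mathring Z$, and $B$ is $n$-possible for $\mathring p_n$;
\item $B$ is gappy (respectively, sparse by means of the $b_j$) over $M_n$.
\end{itemize}
Given stage $n$, let $\mathring p_{n+1}$ name the condition that the claim provides for $r=p_n$. In $\V_n$, choose an $M_n$-generic condition of the iteration from $\alpha_n$ to $\alpha_{n+1}$, with domain contained in $M$, that forces $p_{n+1}\rest\alpha_{n+1}$ into the generic filter and forces the third requirement for $n+1$. In case (A) it exists by Lemma~\ref{gaps}. In case (B) it exists by (F3), since genericity ensures that each function in $M_{n+1}$ is dominated by one in $M$. By (F2), we can append a name for this condition to $q_n$ and obtain $q_{n+1}$.

Suppose that $\bigcup_nq_n\in G$. Then $p_n\rest\alpha_m\in G$ whenever $n\leq m$, so every $p_n$ is in $G$ by (F1). Hence $p\in G$ and $B\subseteq Z$.
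\end{proof}

Each case of the lemma gives a theorem. The first one is proved in $\zfc$ and does not require the iterands to be definable.

\begin{theorem}\label{norapidp}
Let $\V[G]$ be an extension of a model of $\ch$ by a countable support iteration, of length $\omega_2$, of proper forcings of size at most $\mathfrak c$. If $\V[G]\vDash\mathfrak d<\mathfrak r$, then there are no rapid P-points in $\V[G]$.
\end{theorem}

\begin{proof}
Suppose that $u=\mathring u[G]$ is a rapid P-point. Moving the ground model, assume that $\PP$ is $\omega^\omega$-bounding, that it forces $\mathfrak r=\omega_2$ and forces $\mathring u$ to be an ultrafilter, and that $u_0=u\cap\V$ is a rapid ultrafilter in $\V$. For each $\alpha<\omega_2$ it is forced that some set splits all infinite subsets of $\omega$ from $\V[G_\alpha]$. Taking complements if needed, such a set can be found in $\mathring u$. So we can choose, in $\V$, ordinals $0=\alpha_0<\alpha_1<\cdots$ and $\PP_{\alpha_{n+1}}$-names $\mathring S_n$ for members of $\mathring u$ that are splitting over $\V_n$. Let $\eta=\sup_n\alpha_n$. For $f\in\omega^\omega\cap\V$, let $\mathring Z_f$ be a $\PP_\eta$-name for
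\begin{equation*}
Z_f=\bigcup_{n<\omega}\big([f(n),\omega)\setminus S_n\big).
\end{equation*}

We check that $\mathring Z_f$ satisfies the last hypothesis of (B), by induction on $m$, for all $n$ simultaneously. The case $m=0$ is trivial. Given $r\in\PP_\eta/G_{\alpha_n}$, extend $r\rest\alpha_{n+1}$ to an $r'\in\PP_{\alpha_{n+1}}/G_{\alpha_n}$ that forces a specific $l'$ to work for $n+1$, $m$ and $r$. The set of $k$ such that $r'$ forces $k\in\mathring S_n$ belongs to $\V_n$, so it is finite. Choose $l\geq l',f(n)$ above this set. Let $s\subseteq[l,\omega)$ have at most $m+1$ elements, and let $k\in s$. We can extend $G_{\alpha_n}$ to a generic $G_{\alpha_{n+1}}$ containing $r'$ for which $k\notin S_n$. We can then extend it to a generic $G_\eta$ containing $r$ for which $s\setminus\{k\}\subseteq Z_f$. Since $k\in Z_f$ too, $s$ is $n$-possible for $r$.

By Lemmas~\ref{sparse} and~\ref{relay} and a density argument, each $Z_f$ almost contains a member of $u_0$, and thus $Z_f\in u$. On the other hand, $u$ contains a pseudointersection $Y$ of the $S_n$, and there is an $f\in\V$ with $Y\setminus f(n)\subseteq S_n$ for all $n$. Then $Y\cap Z_f=\varnothing$, a contradiction.
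\end{proof}

Recall that a family of infinite subsets of $\omega$ is \textit{groupwise dense} if it is closed under infinite almost subsets and, for every partition of $\omega$ into finite intervals, contains a union of some of the intervals. The number $\mathfrak g$ is the least size of a collection of groupwise dense families with empty intersection.

\begin{theorem}\label{groupwise}
Every canonical model satisfies $\mathfrak d=\max\{\mathfrak b,\mathfrak g\}$.
\end{theorem}

\begin{proof}
Since $\mathfrak b,\mathfrak g\leq\mathfrak d$ in $\zfc$, we may suppose that $\mathfrak b=\omega_1$ and $\mathfrak d=\omega_2$ in $\V[G]$. Let $\mathscr G_\xi$, for $\xi<\omega_1$, be groupwise dense. Moving the ground model, assume that $\PP$ adds no dominating reals and forces $\mathfrak d=\omega_2$, and that each $\mathscr G_\xi\cap\V$ is a groupwise dense family in $\V$. Choose $0=\alpha_0<\alpha_1<\cdots$, with supremum $\eta$, and $\PP_{\alpha_{n+1}}$-names for functions unbounded over $\V_n$. Let $\mathring X$ be a $\PP_\eta$-name for an infinite set whose increasing enumeration dominates all of these functions, and let $\mathring Z$ name $\omega\setminus X$.

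The last hypothesis of (A) holds. Otherwise there would be an $r\in\PP_\eta/G_{\alpha_n}$ and an $H\in\V_n$ such that $r$ forces $X$ to meet every $[l,H(l))$. Then $r$ would force the enumeration of $X$ to be bounded by a function in $\V_n$.

Given $\xi$ and $p\in\PP_\eta$, take a suitable $M$. Choose an interval partition such that, for each $H\in M$, almost all of its intervals include some $[k,H(k))$ with $k$ the left endpoint. Let $C\in\mathscr G_\xi\cap\V$ be a union of infinitely many of these intervals. Then $\omega\setminus C$ is gappy over $M$, so by Lemma~\ref{relay} some extension of $p$ forces $\mathring X\subseteq^*C$. By density, $X$ belongs to every $\mathscr G_\xi$. Hence $\mathfrak g=\omega_2$.
\end{proof}

\section{Rapid ultrafilters and Q-points}

In this section we prove item (1) of Theorem~\ref{main}. We compare the counting function $k\longmapsto|X\cap k|$ of a set $X$ with functions from the ground model. Call $h\in\omega^\omega$ a \textit{gauge} if it is nondecreasing and unbounded. The first lemma is a $\zfc$ fact, proved in the same way as the lower bound $\mathfrak g$ for cofinalities of ultrapowers~\cite{blassmildenberger}.

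\begin{lemma}\label{thin}
Let $u$ be a rapid ultrafilter, and let $\mathscr H$ be a family of fewer than $\max\{\mathfrak b,\mathfrak g\}$ gauges. Then there is an $X\in u$ such that $\{k\,\big|\,|X\cap k|<h(k)\}\in u$ for all $h\in\mathscr H$.
\end{lemma}

\begin{proof}
It is enough to find any infinite $X$ with this property. Indeed, rapidity applied to the enumeration of $X$ then gives an $X'\in u$ with $|X'\cap k|\leq|X\cap k|$ for all $k$. If $|\mathscr H|<\mathfrak b$, take an $X$ whose enumeration dominates each of the functions $n\longmapsto\min\{k\big|h(k)>n+1\}$.

If $|\mathscr H|<\mathfrak g$, it suffices to see that, for each gauge $h$, the family of infinite $X$ such that
\begin{equation*}
(\forall c<\omega)\big(\{k\,\big|\,|X\cap k|+c<h(k)\}\in u\big)
\end{equation*}
is groupwise dense. It is closed under infinite almost subsets. From a given interval partition, pick $I_0<I_1<\cdots$ with $h(\min(I_{t+1}))>\max(I_t)+1+t$. The union of the intervals $[\min(I_{t+1}),\min(I_{t+2}))$, taken over the $t$ of one of the two parities, belongs to $u$. Let $X$ be the union of the $I_t$ for $t$ of that parity. For such a $t$ and $k\in[\min(I_{t+1}),\min(I_{t+2}))$ we have $|X\cap k|+t<h(k)$, so $X$ is in the family.
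\end{proof}

By Bartoszy\'nski's theorem~\cite[Theorem 2.4.1]{bj}, $\covm$ is the least size of a family $\mathscr F\subseteq\omega^\omega$ such that every $e\in\omega^\omega$ is eventually different from some member of $\mathscr F$. Closing $\mathscr F$ under finite changes, we may replace ``eventually'' by ``everywhere''. This explains the hypothesis of the next lemma.

\begin{lemma}\label{thick}
Let $\vec\PP$ be a projective iteration forcing that every $e\in\omega^\omega$ is everywhere different from some $f\in\omega^\omega\cap\V$. Let $u_0$ be an ultrafilter on $\omega$ in $\V$. Then for every infinite $X\subseteq\omega$ in $\V[G]$ there are a $C\in u_0$ and a gauge $h\in\V$ such that $|X\cap k|\geq h(k)$ for all $k\in C\cap X$.
\end{lemma}

\begin{proof}
Fix a name $\mathring X$ for an infinite set and a condition $p$. Let $S$ be the set of pairs $(I,n)$, where $I$ is a nonempty finite interval and $n<\omega$. Let $R(B,X,y)$ say that, for each $(I,n)\in B$, none of the first $n$ elements of $X$ lies in $I$. Let $\mathscr A$ consist of the sets
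\begin{equation*}
A_{n,H}=\{([l,H(l)),n)\big|l<\omega\},
\end{equation*}
where $n<\omega$ and $H(l)>l$ for all $l$.

Given a suitable $M$, list as $H_0,H_1,\ldots$ the functions of this kind in $M$. Choose pairwise disjoint intervals $J_s$, for $s\in\omega^{<\omega}$, so that $J_s$ includes an interval $[l,H_i(l))$ for each $i\leq|s|$. Let $G$ be $M$-generic with $p\in G$, and write $X=\{x_0<x_1<\cdots\}$. Put $e(i)=s(i)$ if $x_i\in J_s$ and $i<|s|$, and $e(i)=0$ if there is no such $s$. Let $f\in\V$ differ from $e$ everywhere. If $i<n$ then $x_i\notin J_{f\rest n}$, since otherwise $e(i)=f(i)$. Therefore
\begin{equation*}
\{(I,n)\in S\big|(\exists n'\geq n)(I\subseteq J_{f\rest n'})\}
\end{equation*}
is attainable over $M$. It meets every member of $\mathscr A\cap M$, so Theorem~\ref{tree} provides a tree $T$.

For each $t\in T$ there is an $l(t)$ such that $([l(t),m),|t|)\in\suc_T(t)$ for all $m>l(t)$; otherwise $\suc_T(t)$ would miss some $A_{|t|,H}$. We build two branches, extending them alternately. When it is the turn of the branch whose current node is $t$, and the current node of the other branch is $t'$, we append $([l(t),m),|t|)$ to $t$. Here $m$ is chosen above $l(t)$, above $l(t')$, and above all earlier choices of $m$. Each interval thus begins before the previous one ends, so together they cover a cofinite set. Hence one of the branches, say $\langle([l_n,m_n),n)\big|n<\omega\rangle$, satisfies $C=\bigcup_n[l_n,m_n)\in u_0$.

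Define the gauge $h(k)=\min\{n\big|k<m_n\}$. Some extension of $p$ forces that, for all $n$, the interval $[l_n,m_n)$ avoids the first $n$ elements of $X$. It then forces $|X\cap k|\geq n\geq h(k)$ for each $k\in X\cap[l_n,m_n)$. As $p$ was arbitrary, we are done.
\end{proof}

\begin{theorem}\label{qpoints}
In a canonical model the following are equivalent: there is a rapid ultrafilter; there is a Q-point; $\covm=\mathfrak d$.
\end{theorem}

\begin{proof}
Q-points are rapid, and they exist when $\covm=\mathfrak d$~\cite{canjar}. Suppose that $u$ is rapid while $\covm=\omega_1<\mathfrak d$. Moving the ground model, assume that the hypothesis of Lemma~\ref{thick} holds with $u_0=u\cap\V$. There are $\omega_1$ gauges in $\V$, and $\max\{\mathfrak b,\mathfrak g\}=\omega_2$ by Theorem~\ref{groupwise}. Let $X\in u$ be given by Lemma~\ref{thin} for these gauges, and let $C$ and $h$ be given by Lemma~\ref{thick} for $X$. Then $C$, $X$ and $\{k\,\big|\,|X\cap k|<h(k)\}$ are three members of $u$ with empty intersection, a contradiction.
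\end{proof}

\section{Selective and union ultrafilters}

We now prove the rest of Theorem~\ref{main}. Say that $\V$ is \textit{reaping} in $\V[G]$ if every $A\subseteq\omega$ in $\V[G]$ contains or is disjoint from an infinite subset of $\omega$ from $\V$. Say that $\V$ is \textit{Hindman-reaping} if every $A\subseteq\fin$ in $\V[G]$ contains or is disjoint from $\fu(X)$ for some block sequence $X\in\V$.

We will use the partition properties of our ultrafilters. A selective ultrafilter contains a homogeneous set for each $2$-colouring of pairs. A stable ordered union ultrafilter contains, for each $2$-colouring of the pairs $x<y$ in $\fin$, a homogeneous set $\fu(X)$ with $X$ a block sequence~\cite[Theorem 4.2]{blassunion}. The first part of the following lemma is a version, for our iterations, of the theorem of Zapletal mentioned in the introduction.

\begin{lemma}\label{preserve}
Let $\vec\PP$ be a projective iteration.
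\begin{enumerate}
\item If $\PP$ forces that $\V$ is reaping, then each selective ultrafilter of $\V$ generates a P-point in $\V[G]$. This P-point is selective if $\PP$ is also $\omega^\omega$-bounding.
\item If $\PP$ forces that $\V$ is Hindman-reaping, then each stable ordered union ultrafilter of $\V$ generates a stable ordered union ultrafilter in $\V[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together, calling the given ultrafilter $u$. In (1) let $S=\omega$ and $\langle B\rangle=B$; in (2) let $S=\fin$ and $\langle B\rangle=\fu(B)$. Fix a condition $p$ and a name $\mathring A$ for a subset of $S$. Let $R(B,A,y)$ say that $\langle B\rangle$ is contained in or disjoint from $A$, and let $\mathscr A=u$.

Given a suitable $M$, choose an infinite $X\subseteq S$, a block sequence in (2), such that each member of $u\cap M$ contains $\langle X\setminus F\rangle$ for some finite $F$. The increasing enumeration of $X$ induces an isomorphism between $S$ and $\langle X\rangle$. Hence it is forced that $R$ holds of some infinite $B\subseteq\langle X\rangle$ from $\V$, which is a block sequence in (2). Deciding $B$ below an $M$-generic extension of $p$, we get an attainable set that meets every member of $u\cap M$. So Theorem~\ref{tree} gives a tree $T$, and all of its successor sets belong to $u$.

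For $a\in S$, let $E_a\in u$ be the intersection of the sets $\suc_T(t)$ over the finitely many increasing $t\in T$ that end in $a$ (with $E_a=S$ if there are none). Colour each pair $a<b$ according to whether $b\in E_a$. Take a homogeneous $\langle Y\rangle\in u$ contained in $\suc_T(\varnothing)$, with $Y$ a block sequence in (2). Since $E_a\cap\langle Y\rangle$ has elements above $a$, we get $b\in E_a$ for all $a<b$ in $\langle Y\rangle$. So the increasing enumeration of $Y$ is a branch of $T$, and some extension of $p$ forces $\langle Y\rangle$ to be contained in or disjoint from $\mathring A$.

Thus $u$ generates an ultrafilter. By properness, each countable subset of $u$ in $\V[G]$ is covered by a countable subset of $u$ in $\V$. So the generated ultrafilter is a P-point in (1), and stable ordered union in (2). Finally, it is well known that a Q-point which generates an ultrafilter in an $\omega^\omega$-bounding extension generates a Q-point.
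\end{proof}

\begin{theorem}\label{selective}
In a canonical model the following are equivalent: there is a rapid P-point; there is a selective ultrafilter; $\covm=\max\{\mathfrak r,\mathfrak d\}$. Moreover, if $\covm=\omega_1$, then every selective ultrafilter has a base of size $\omega_1$.
\end{theorem}

\begin{proof}
If $\covm=\omega_2$, then $\covm=\mathfrak c$ and all three statements hold. Assume that $\covm=\omega_1$. If there is a rapid P-point, then $\mathfrak d=\omega_1$ by Theorem~\ref{qpoints}, and therefore $\mathfrak r=\omega_1$ by Theorem~\ref{norapidp}. Conversely, if $\mathfrak r=\mathfrak d=\omega_1$, move the ground model so that $\PP$ is $\omega^\omega$-bounding and forces $\V$ to be reaping. By $\ch$ there is a selective ultrafilter in $\V$, and by Lemma~\ref{preserve} it generates one in $\V[G]$. Given any selective $u\in\V[G]$, we can also arrange for $u\cap\V$ to be selective in $\V$. The ultrafilter that it generates must then be $u$.
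\end{proof}

An arbitrary union ultrafilter need not have the partition property used above, so item (3) requires a further argument. We will use only that such an ultrafilter is rapid and has a rapid P-point as an image.

\begin{lemma}\label{subset}
Assume $\ch$. Let $\vec\PP$ be an $\omega^\omega$-bounding projective iteration forcing that $\V$ is reaping, and let $u_0$ be a rapid ultrafilter in $\V$. If $X\subseteq\omega$ is in $\V[G]$ and meets every member of $u_0$, then $X$ has an infinite subset in $\V$.
\end{lemma}

\begin{proof}
Suppose that $p$ forces $\mathring X$ to have no infinite subset in $\V$. We will find an extension of $p$ forcing that $\mathring X$ is disjoint from a member of $u_0$. Let $S=\fin$, and let $R(B,X,y)$ say that $X\cap\bigcup B=\varnothing$. Let $\mathscr A$ consist of the infinite pairwise disjoint subfamilies of $\fin$ whose members all have the same size.

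Fix a selective ultrafilter $v$. Given a suitable $M$, list $\mathscr A\cap M$ as $\{A_n\big|n<\omega\}$, and enumerate each $A_n$ without repetitions as $\{s^n_i\big|i<\omega\}$. Let $G$ be $M$-generic with $p\in G$. By Lemma~\ref{preserve}, $v$ generates a P-point $v'$. Each set $E_n=\{i\big|s^n_i\cap X=\varnothing\}$ belongs to $v'$. Otherwise there would be a $c$ and a set in $v$ such that, for all $i$ in this set, the $c$-th element of $s^n_i$ lies in $X$; this would give an infinite subset of $X$ in $\V$. Hence there are $E\in v$ and $f\in\V$ with $E\setminus f(n)\subseteq E_n$ for all $n$. Put $i_n=\min(E\setminus f(n))$. Then $\{s^n_{i_n}\big|n<\omega\}$ is in $\V$, is attainable over $M$, and meets each $A_n$.

Let $T$ be given by Theorem~\ref{tree}. For each $t\in T$ and each $m$, there is an $l$ such that every nonempty subset of $[l,\omega)$ of size at most $m$ is in $\suc_T(t)$; otherwise $\suc_T(t)$ would miss a member of $\mathscr A$. Let $H(k)$ be an $l$ that works for $m=k+1$ and for each of the finitely many $t\in T$ that consist of pairwise disjoint subsets of $k$. By Lemma~\ref{sparse}, take a $C\in u_0$ that is sparse over $\{H\}$, as witnessed by numbers $b_j$. Choose $i$ such that $b_j$ is an $H$-gap of $C$ for all $j\geq i$. Then the nonempty sets among $C\cap[b_j,b_{j+1})$, for $j\geq i$, form a branch of $T$. So some extension of $p$ forces $\mathring X$ to be disjoint from $C\setminus b_i\in u_0$.
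\end{proof}

We identify $x\in\fin$ with the number $\sum_{i\in x}2^i$, so that it makes sense to call an ultrafilter on $\fin$ rapid. The next lemma is known; the argument for rapidity goes back to Matet~\cite{matet}.

\begin{lemma}\label{unionrapid}
If $u$ is a union ultrafilter, then $u$ is rapid and its image $\max(u)$ is a rapid P-point.
\end{lemma}

\begin{proof}
Blass and Hindman~\cite{blasshindman} proved that $\max(u)$ is a P-point. For increasing $f$, the set $\{x\big|\max(x)\geq f(\min(x))\}$ meets every $\fu(X)$ with $X$ infinite and pairwise disjoint. So it belongs to $u$ and contains some such $\fu(X)\in u$. An $x\in X$ with $\max(x)<f(k)$ has $\min(x)<k$, so there are at most $k$ of these. Therefore the elements of $\fu(X)$ have at most $k$ different maxima below $f(k)$, which shows that $\max(u)$ is rapid. Also, fewer than $2^k$ elements of $\fu(X)$ are below the number $2^{f(k)}$. Given an increasing $g$, choose $f$ with $2^{f(k)}\geq g(2^{k+1})$ for all $k$. Then $|\fu(X)\cap g(n)|\leq n$ for all $n$.
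\end{proof}

\begin{theorem}\label{union}
In a canonical model the following are equivalent: there is a union ultrafilter; there is a stable ordered union ultrafilter; $\covm=\mathfrak r_H$. Moreover, if $\covm=\omega_1$, then every stable ordered union ultrafilter has a base of size $\omega_1$.
\end{theorem}

\begin{proof}
If $\covm=\omega_2$, then all three statements hold, by Eisworth's theorem~\cite[Theorem 9]{eisworth}. Assume that $\covm=\omega_1$.

Suppose that $u$ is a union ultrafilter. By Lemma~\ref{unionrapid} and Theorem~\ref{selective} we have $\mathfrak r=\mathfrak d=\omega_1$. Moving the ground model, assume that Lemma~\ref{subset} applies to $u_0=u\cap\V$. Given $A\subseteq\fin$, take a pairwise disjoint $Y$ such that $\fu(Y)\in u$ is contained in or disjoint from $A$. By that lemma there is an infinite $E\subseteq\fu(Y)$ in $\V$. For each $m$, two distinct members of $E$ have the same intersection with $m$. Their symmetric difference has minimum at least $m$, and it belongs to $\fu(Y)$ because $Y$ is pairwise disjoint. So in $\V$ we can form a block sequence $X$ out of such differences, and $\fu(X)\subseteq\fu(Y)$. Hence $\V$ is Hindman-reaping, and $\mathfrak r_H=\omega_1$.

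Conversely, if $\mathfrak r_H=\omega_1$, move the ground model so that $\PP$ forces $\V$ to be Hindman-reaping. By $\ch$ there is a stable ordered union ultrafilter in $\V$, and by Lemma~\ref{preserve} it generates one in $\V[G]$. The statement about bases follows by reflection, as in Theorem~\ref{selective}.
\end{proof}

The principle of near coherence of filters, $\ncf$, states that any two ultrafilters on $\omega$ have the same image under some finite-to-one map. The following corollary completes the proof of Theorem~\ref{main}.

\begin{corollary}
Every canonical model satisfies $\mathfrak r=\mathfrak u$, and in such a model $\ncf$, $\mathfrak u<\mathfrak g$ and $\mathfrak r<\mathfrak d$ are equivalent.
\end{corollary}

\begin{proof}
We have $\mathfrak r\leq\mathfrak u\leq\omega_2$. If $\mathfrak r=\omega_1$, then moving the ground model and applying Lemma~\ref{preserve} gives $\mathfrak u=\omega_1$. In $\zfc$, the inequality $\mathfrak u<\mathfrak g$ implies $\ncf$~\cite{blasslaflamme}, which implies $\mathfrak u<\mathfrak d$~\cite{ncf1}. Finally, if $\mathfrak r<\mathfrak d$, then $\mathfrak b<\mathfrak d$ because $\mathfrak b\leq\mathfrak r$. Theorem~\ref{groupwise} now gives $\mathfrak g=\mathfrak d>\mathfrak r=\mathfrak u$.
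\end{proof}

\bigskip

We close with some remarks on the scope of these results. The model of~\cite[Section 3]{fb} is obtained by a countable support iteration of proper forcings of size $\omega_1$ over an arbitrary model of $\ch$. It has a stable ordered union ultrafilter and satisfies $\covm<\mathfrak b=\mathfrak c$. By Theorem~\ref{main}, under our large cardinal assumptions no choice of projective iterands can produce this situation, or even a rapid ultrafilter together with $\covm<\mathfrak d$. Likewise, no canonical model separates the existence of rapid ultrafilters from that of Q-points, or the existence of union ultrafilters from that of stable ordered ones.

We have not obtained a criterion for P-points. A canonical model has P-points if $\mathfrak d=\mathfrak c$ or $\mathfrak r=\omega_1$, so the remaining case is $\mathfrak d<\mathfrak r$, where by Theorem~\ref{norapidp} no P-point can be rapid. Both outcomes occur in this case. The Silver model has no P-points~\cite{cg}, while Schilhan showed that there are P-points after iterating splitting forcing (see~\cite[Section 4]{schilhan}).

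\begin{question}
Is there an equation between cardinal characteristics that holds in a canonical model exactly when that model contains a P-point?
\end{question}

Large cardinals entered our arguments only through Theorem~\ref{tree}. For nep iterands, they were needed only to have countable transitive models of $\zfc$ and for the determinacy of one game.

\begin{question}
Is Theorem~\ref{main} provable in $\zfc$ for iterations of Suslin proper forcings?
\end{question}

\end{document}
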